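\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\n{\mathbf{n}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Willmore Ends and the Conformal Gauss Map]{\bf Ends of Willmore Surfaces via the Conformal Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma\subset\R^3$ be a connected properly embedded Willmore surface on which $\abs{x}\abs{A}$ is small near infinity. We give a short proof that $\Sigma$ has finitely many ends and that $A$ is square integrable. Li and Yin obtained the second conclusion when there is one end or when $\abs{x}\abs{A}\to0$, and neither assumption is needed here. The estimate comes from testing the equation of the conformal Gauss map against a single function.
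\end{abstract}

\maketitle

\section{Introduction}

The Willmore energy of a surface $\Sigma\subset\R^3$ with mean curvature $H$ is
\[
W(\Sigma)=\frac14\int_\Sigma H^2\,dV.
\]
Its critical points, which include all minimal surfaces, are called Willmore surfaces.

For a complete embedded minimal surface, quadratic decay of the Gauss curvature forces finite total curvature, by a theorem of Meeks, P\'erez and Ros \cite{MPR}. Li and Yin \cite{LY26} recently studied the same problem for properly embedded Willmore surfaces whose second fundamental form $A$ satisfies a small bound on $\abs{x}\abs{A}$. In this paper, we give an elementary proof of their theorem, in the following stronger form.

\begin{thm}\label{thm:main}
There is a universal constant $\epsilon_0>0$ with the following property. If $\Sigma\subset\R^3$ is a connected properly embedded Willmore surface and
\begin{equation}\label{eqn:hyp}
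\limsup_{\abs{x}\to+\infty}\abs{x}\abs{A}<\epsilon_0,
\end{equation}
then $\Sigma$ has finitely many ends and $\|A\|_{L^2(\Sigma)}<+\infty$.
\end{thm}

In \cite[Theorem 1.1]{LY26}, the $L^2$ bound requires in addition that $\Sigma$ have one end, or that $\abs{x}\abs{A}\to0$. The latter condition turns out to be automatic.

\begin{cor}\label{cor:gap}
Every surface as in Theorem \ref{thm:main} satisfies $\abs{x}\abs{A}\to0$ as $\abs{x}\to+\infty$.
\end{cor}

Theorem \ref{thm:main} extends the result of \cite{MPR} to Willmore surfaces when the decay constant is small. We do not address large constants. The statement is global: an example from \cite{LYZ}, discussed in \cite{LY26}, shows that it fails for a single end considered in isolation.

The proof in \cite{LY26} rests on a three-circle theorem, which is derived from $\epsilon$-regularity, a blow-up argument and a mode-by-mode inequality for biharmonic functions. Our proof of Theorem \ref{thm:main} uses none of these. Its key component is the map
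\[
Y=\n+\tfrac12Hx,\qquad\text{which satisfies}\qquad \Delta Y=-|\Ao|^2Y.
\]
Here $\n$ is the unit normal and $\Ao$ is the trace-free part of $A$. Since $\Sigma$ is embedded, its ends are almost parallel. Hence, after a choice of sign on each end, $Y$ is close to a unit vector $e$ that depends only on $\abs{x}$. We test the equation against a cut-off of $Y-2e$. The only error term comes from the turning of $e$, and it can be absorbed because the total flux of $Y\times\nabla Y$ through each sphere is zero. As all ends are treated together, we never need the flux of an individual end to vanish. This is why the extra assumptions disappear.

Several ingredients are borrowed. The map $Y$ consists of three components of the conformal Gauss map, whose harmonicity goes back to Blaschke and Bryant \cite{Bry}. Marque \cite{Marque} identified $Y\times\nabla Y$ with the rotational conservation law of Rivi\`ere \cite{Riv} and Bernard \cite{Ber}. The role of residues in the loss of energy along necks is known from \cite{LR,LY25,LYZ}, and Martino \cite{Martino} studied necks through the conformal Gauss map. Comparing a map with its averages over circles is a standard device for harmonic maps \cite{SU}. The finiteness of the number of ends does not depend on the Willmore equation. With the intrinsic distance in place of $\abs{x}$, it is due to Ripoll \cite{Rip} and to Bessa, Jorge and Montenegro \cite{BJM}, whose flow argument we follow. Finally, the idea of contradicting embeddedness with two crossing great circles is taken from \cite[Corollary 4.3]{LY26}, where it is applied to one curve at a time.

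Section \ref{sec:pre} collects some standard identities. Section \ref{sec:estimate} proves the $L^2$ bound under three assumptions on the shape of the ends. Section \ref{sec:ends} derives these assumptions from \eqref{eqn:hyp} and completes the proof.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Sigma$ is a smooth properly embedded surface without boundary, with induced metric $g$ and Gauss curvature $K$. Our conventions are $A_{ij}=\ip{\partial_i\partial_jx}{\n}$ and $H=\operatorname{tr}A$, so that
\begin{equation}\label{eqn:gauss}
|\Ao|^2=\abs{A}^2-\tfrac12H^2,\qquad \abs{A}^2=2|\Ao|^2+2K.
\end{equation}
We write $B_t$ for the open ball of radius $t$ about the origin, and $\Gamma_t=\Sigma\cap\partial B_t$.

\subsection{Level curves of the distance function}

Set $r=\abs{x}$ and $h=\ip{x}{\n}$. The tangential part of $x$ is $r\nabla r=x-h\n$, and therefore
\begin{equation}\label{eqn:basic}
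\abs{\nabla r}^2=1-\frac{h^2}{r^2},\qquad dh=-rA(\nabla r,\cdot),\qquad \nabla^2\Big(\frac{r^2}{2}\Big)=g+hA.
\end{equation}
Where $\nabla r\neq0$, let $\nu=\nabla r/\abs{\nabla r}$, and let $k=\operatorname{div}\nu$ be the geodesic curvature of the level curves of $r$. Evaluating the last identity on their unit tangent $T$ gives
\begin{equation}\label{eqn:k}
k=\frac{1+hA(T,T)}{r\abs{\nabla r}}.
\end{equation}
Let $\gamma(t)\subset\Gamma_t$ be a smooth family of regular closed level curves, and let $f$ be a smooth function. The divergence theorem for $f\nu$ and the coarea formula give
\begin{equation}\label{eqn:variation}
\frac{d}{dt}\int_{\gamma(t)}f\,ds=\int_{\gamma(t)}\frac{\partial_\nu f+kf}{\abs{\nabla r}}\,ds.
\end{equation}

\subsection{The conformal Gauss map}

The Willmore equation reads $\Delta H+|\Ao|^2H=0$. It enters the proof only through the following known lemma.

\begin{lem}\label{lem:Y}
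If $\Sigma$ is Willmore, then $Y=\n+\frac12Hx$ satisfies
\begin{equation}\label{eqn:Y}
\Delta Y=-|\Ao|^2Y,
\end{equation}
and for every regular value $t$ of $r$,
\begin{equation}\label{eqn:flux}
\int_{\Gamma_t}Y\times\partial_\nu Y\,ds=0.
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta x=H\n$ and, by the Codazzi equation, $\Delta\n=-\nabla H-\abs{A}^2\n$. Hence
\[
\Delta Y=-\nabla H-\abs{A}^2\n+\tfrac12\big(x\Delta H+2\nabla H+H^2\n\big)
=-|\Ao|^2\big(\n+\tfrac12Hx\big).
\]
It follows that $\operatorname{div}(Y\times\nabla Y)=Y\times\Delta Y=0$. Integrating over the compact surface $\Sigma\cap\overline{B}_t$ gives \eqref{eqn:flux}.
\end{proof}

Reversing $\n$ changes $Y$ into $-Y$ and leaves $Y\times\partial_\nu Y$ unchanged. Thus \eqref{eqn:Y} and \eqref{eqn:flux} remain valid on $\Sigma\setminus B_{r_1}$, for a regular value $r_1$, when the normal is chosen independently on each component.

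\section{The integrability of the second fundamental form}\label{sec:estimate}

Fix $\delta=10^{-4}$ for the rest of the paper. In this section, we assume that for some $r_1>0$ the set $M=\Sigma\setminus B_{r_1}$ has the following properties.
\begin{itemize}
\item[(A1)] $M$ has finitely many components $E_1,\dots,E_m$, where $m\geq1$. Each is diffeomorphic to $S^1\times[r_1,\infty)$, with $r$ as the second coordinate. Moreover, $r\abs{A}\leq\delta$ and $\abs{h}\leq\delta r$ on $M$.
\item[(A2)] The length $L_i(t)$ of $\gamma_i(t)=E_i\cap\partial B_t$ satisfies $\pi t\leq L_i(t)\leq4\pi t$.
\item[(A3)] The normals on $E_1,\dots,E_m$ can be chosen so that $\abs{\n(p)-\n(q)}\leq\delta$ for all $p,q\in M$ with $\abs{p}=\abs{q}$.
\end{itemize}

\begin{thm}\label{thm:estimate}
A properly embedded Willmore surface satisfying \textup{(A1)--(A3)} has $\|A\|_{L^2(\Sigma)}<+\infty$.
\end{thm}

\begin{proof}
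We use the normals given by (A3). By (A1), \eqref{eqn:basic} and \eqref{eqn:k},
\begin{equation}\label{eqn:bounds}
\tfrac12\leq\abs{\nabla r}\leq1,\qquad 0<k\leq\frac2r,\qquad\abs{Y-\n}\leq\delta\qquad\text{on }M.
\end{equation}

\medskip\noindent\textbf{Step 1: the average direction.}
For $t\geq r_1$, define
\[
Z_i(t)=\frac1{L_i(t)}\int_{\gamma_i(t)}Y\,ds,\qquad Z=\frac1m\sum_{i=1}^mZ_i,\qquad e=\frac{Z}{\abs{Z}}.
\]
For any $p\in\Gamma_t$, the values of $Y$ on $\Gamma_t$ lie within $2\delta$ of the unit vector $\n(p)$, and so does their average $Z(t)$. Hence $\abs{Z}\geq\frac12$. Also $\abs{Z-e}\leq2\delta$, since $e$ is the unit vector nearest to $Z$. Regarding $e=e(r)$ as a function on $M$, we get
\begin{equation}\label{eqn:close}
\abs{Y-e}\leq6\delta.
\end{equation}
Applying \eqref{eqn:variation} to $f=Y$ and to $f=1$ gives
\[
Z_i'=\frac1{L_i}\int_{\gamma_i(t)}\frac{\partial_\nu Y+k(Y-Z_i)}{\abs{\nabla r}}\,ds.
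\]
Since $\gamma_i(t)$ is connected, $\abs{Y-Z_i}\leq\int_{\gamma_i(t)}\abs{\nabla Y}ds$ along it. By \eqref{eqn:bounds} and (A2),
\[
\abs{Z_i'}\leq\Big(\frac2{L_i}+\frac4t\Big)\int_{\gamma_i(t)}\abs{\nabla Y}ds\leq\frac5t\int_{\gamma_i(t)}\abs{\nabla Y}ds.
\]
Therefore
\begin{equation}\label{eqn:speed}
\abs{e'(t)}\leq\frac{\abs{Z'}}{\abs{Z}}\leq\frac{10}{mt}\int_{\Gamma_t}\abs{\nabla Y}ds.
\end{equation}

\medskip\noindent\textbf{Step 2: using the flux.}
Let $F(t)=\int_{\Gamma_t}\partial_\nu Y\,ds$. By \eqref{eqn:flux} and \eqref{eqn:close},
\[
\abs{e\times F}=\abs{\int_{\Gamma_t}(e-Y)\times\partial_\nu Y\,ds}\leq6\delta\int_{\Gamma_t}\abs{\nabla Y}ds.
\]
As $e'\perp e$, we have $\abs{\ip{e'}{F}}\leq\abs{e'}\abs{e\times F}$. The length of $\Gamma_t$ is at most $4\pi mt$, so \eqref{eqn:speed} and the Cauchy--Schwarz inequality yield
\[
\abs{\ip{e'}{F}}\leq\frac{60\delta}{mt}\Big(\int_{\Gamma_t}\abs{\nabla Y}ds\Big)^2
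\leq240\pi\delta\int_{\Gamma_t}\abs{\nabla Y}^2ds
\leq\frac14\int_{\Gamma_t}\abs{\nabla Y}^2ds.
\]
Note that $m$ has cancelled. Let $\eta=\eta(r)\geq0$ be a Lipschitz function that vanishes at $r=r_1$ and for large $r$. By the coarea formula and $\abs{\nabla r}\leq1$,
\begin{equation}\label{eqn:error}
\int_M\eta^2\ip{\nabla Y}{\nabla e}\,dV=\int_{r_1}^\infty\eta^2\ip{e'}{F}\,dt\leq\frac14\int_M\eta^2\abs{\nabla Y}^2dV.
\end{equation}

\medskip\noindent\textbf{Step 3: the test function.}
By \eqref{eqn:close},
\[
\ip{Y}{Y-2e}=\abs{Y-e}^2-1\leq-\tfrac12,\qquad\abs{Y-2e}\leq2.
\]
Take the inner product of \eqref{eqn:Y} with $\eta^2(Y-2e)$ and integrate by parts. Using \eqref{eqn:error} and $4ab\leq\frac12a^2+8b^2$, we obtain
\begin{align*}
\int_M\eta^2\Big(\abs{\nabla Y}^2+\frac12|\Ao|^2\Big)dV
&\leq2\int_M\eta^2\ip{\nabla Y}{\nabla e}\,dV+4\int_M\eta\abs{\nabla\eta}\abs{\nabla Y}dV\\
&\leq\int_M\eta^2\abs{\nabla Y}^2dV+8\int_M\abs{\nabla\eta}^2dV.
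\end{align*}
That is,
\begin{equation}\label{eqn:key}
\int_M\eta^2|\Ao|^2\,dV\leq16\int_M\abs{\nabla\eta}^2dV.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
For $R>2r_1$, let $\eta$ rise linearly from $0$ to $1$ on $[r_1,2r_1]$, equal $1$ on $[2r_1,R]$, fall linearly to $0$ on $[R,2R]$, and vanish beyond. By (A2) and the coarea formula,
\[
\int_M\abs{\nabla\eta}^2dV\leq4\pi m\int_{r_1}^\infty\eta'(t)^2\,t\,dt=12\pi m.
\]
Letting $R\to\infty$ in \eqref{eqn:key} shows that $\Ao\in L^2(\Sigma)$. Finally, $M\cap\overline B_t$ is a union of annuli and $k>0$, so the Gauss--Bonnet theorem gives
\[
\int_{M\cap B_t}K\,dV=\int_{\Gamma_{r_1}}k\,ds-\int_{\Gamma_t}k\,ds\leq\int_{\Gamma_{r_1}}k\,ds.
\]
By \eqref{eqn:gauss}, $\int_{\Sigma\cap B_t}\abs{A}^2dV$ is bounded independently of $t$.
\end{proof}

\section{The number and shape of the ends}\label{sec:ends}

It remains to deduce (A1)--(A3) from \eqref{eqn:hyp}. This part does not use the Willmore equation.

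\subsection{The normal direction far from the origin}

The next proof follows \cite[Section 2.2]{BJM}.

\begin{pro}\label{prop:ends}
Let $\Sigma$ be connected, noncompact and properly embedded. Suppose that $r\abs{A}\leq\epsilon$ outside some ball, where $0<\epsilon<1$. Then, for all large $r_1$, the set $\Sigma\setminus B_{r_1}$ has finitely many components, each diffeomorphic to $S^1\times[r_1,\infty)$ with $r$ as the second coordinate, and $\abs{h}\leq2\epsilon r$ on it.
\end{pro}

\begin{proof}
By Sard's theorem, choose a regular value $r_0$ of $r$ so large that $\Sigma$ meets $B_{r_0}$ and $r\abs{A}\leq\epsilon$ outside $B_{r_0}$. Then $\Gamma_{r_0}$ is a finite union of circles.

For $p\in\Gamma_{r_0}$, let $t\mapsto\Phi(p,t)$ be the integral curve of $\nabla r/\abs{\nabla r}^2$ with $\Phi(p,r_0)=p$. Along this curve $r=t$, and \eqref{eqn:basic} gives $\abs{dh/dt}\leq r\abs{A}\leq\epsilon$ for $t\geq r_0$. Hence
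\begin{equation}\label{eqn:h}
\abs{h}\leq\abs{h(p)}+\epsilon(t-r_0)\leq\theta t,\qquad\text{where }\theta=\max\Big\{\epsilon,\frac{\abs{h(p)}}{r_0}\Big\}<1.
\end{equation}
So $\abs{\nabla r}^2\geq1-\theta^2$ along the curve. Since $r$ is proper, the curve exists for all $t\geq r_0$.

The resulting map $\Phi:\Gamma_{r_0}\times[r_0,\infty)\to\Sigma\setminus B_{r_0}$ is a proper injective local diffeomorphism. The union of its image with $\Sigma\cap B_{r_0}$ is thus open and closed in $\Sigma$, and so it equals $\Sigma$. Hence $\Phi$ is a diffeomorphism. By \eqref{eqn:h}, $\abs{h}\leq r_0+\epsilon r$, so any $r_1\geq r_0/\epsilon$ will do.
\end{proof}

\subsection{The curves cut out by a large sphere}

We rescale the sphere to have radius one. This is the only step that requires $\Sigma$ to be embedded.

\begin{lem}\label{lem:curves}
There is a universal $\epsilon_0\in(0,\delta/2]$ with the following property. Let $\Gamma$ be a finite union of disjoint smooth simple closed curves in the unit sphere $S^2$. Let $\n:\Gamma\to\R^3$ be a smooth unit vector field orthogonal to $\Gamma$ with
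\[
\abs{\ip{x}{\n}}\leq2\epsilon_0,\qquad\abs{d\n/ds}\leq\epsilon_0.
\]
Then
\begin{enumerate}
\item for all $p,q\in\Gamma$, either $\abs{\n(p)-\n(q)}\leq\delta$ or $\abs{\n(p)+\n(q)}\leq\delta$;
\item each component of $\Gamma$ has length between $\pi$ and $4\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent of $\Gamma$ is orthogonal to both $x$ and $\n$. So each component has a periodic arc-length parametrization $\alpha:\R\to S^2$ with
\begin{equation}\label{eqn:ode}
\alpha'=\frac{\n\times\alpha}{\abs{\n\times\alpha}}.
\end{equation}

(1) Suppose the claim fails for $(\Gamma^j,\n_j,p_j,q_j)$, with constants $\epsilon_j\to0$ in place of $\epsilon_0$. After passing to a subsequence, $p_j$ and $q_j$ converge, $\n_j(p_j)\to a$ and $\n_j(q_j)\to b$, where $a\neq\pm b$. Let $\alpha_j$ and $\beta_j$ be the parametrizations \eqref{eqn:ode} starting at $p_j$ and $q_j$.

Then $\n_j\circ\alpha_j\to a$ locally uniformly on $\R$, and $\ip{\alpha_j}{\n_j\circ\alpha_j}\to0$ uniformly. By \eqref{eqn:ode}, $\alpha_j$ converges in $C^1_{\rm loc}(\R)$ to a solution of $\alpha'=a\times\alpha$ with $\alpha(0)\perp a$. This solution traces the great circle $S^2\cap a^\perp$. In the same way, $\beta_j$ converges to a parametrization of $S^2\cap b^\perp$.

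These two circles cross transversally, and a transversal crossing in $S^2$ persists under $C^1$-small perturbations. For large $j$, two arcs of $\Gamma^j$ therefore meet transversally. This is impossible, because $\Gamma^j$ has only one tangent line at each point.

(2) Let $a=\n(\alpha(0))$. By (1) and continuity, $\abs{\n-a}\leq\delta$ along $\alpha$, and hence $\abs{\ip{\alpha}{a}}\leq2\delta$. By \eqref{eqn:ode}, the longitude $\varphi$ about the axis $a$ satisfies
\[
(\varphi\circ\alpha)'=\frac{\ip{\alpha'}{a\times\alpha}}{\abs{a\times\alpha}^2}
=\frac{\ip{\n\times\alpha}{a\times\alpha}}{\abs{\n\times\alpha}\abs{a\times\alpha}^2}\in\Big[\frac12,2\Big].
\]
A simple closed curve in the annulus $S^2\setminus\{\pm a\}$ has winding number $0$ or $\pm1$. Thus $\varphi$ increases by exactly $2\pi$ along the component, and the length lies in $[\pi,4\pi]$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

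\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\epsilon_0$ from Lemma \ref{lem:curves}. We may assume that $\Sigma$ is noncompact. Proposition \ref{prop:ends} with $\epsilon=\epsilon_0$ shows that $\Sigma$ has finitely many ends $E_1,\dots,E_m$, and that for some $r_1$ we have $r\abs{A}\leq\epsilon_0$ and $\abs{h}\leq2\epsilon_0r$ outside $B_{r_1}$. In particular, (A1) holds.

For each $t\geq r_1$, Lemma \ref{lem:curves} applies to $t^{-1}\Gamma_t$ with the normal of $\Sigma$. Its part (2) gives (A2).

To check (A3), note that
\[
\{(p,q)\in E_1\times E_j:\abs{p}=\abs{q}\}\cong S^1\times S^1\times[r_1,\infty)
\]
is connected. So one and the same alternative in Lemma \ref{lem:curves}\,(1) holds on this whole set. For $j=1$ it is the first one, as we see by taking $p=q$. For $j>1$ we make it the first one by reversing $\n$ on $E_j$ if necessary. Now $\abs{\n(p)-\n(q)}\leq2\delta$ whenever $\abs{p}=\abs{q}\geq r_1$. This excludes the second alternative for every such pair, and (A3) follows.

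Theorem \ref{thm:estimate} now gives $\|A\|_{L^2(\Sigma)}<+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
We use the interior estimate of Kuwert and Sch\"atzle \cite[Theorem 2.10]{KS}. It provides universal constants $\epsilon_*,C>0$ such that, on a properly embedded Willmore surface,
\[
\rho\sup_{\Sigma\cap B_{\rho/2}(x)}\abs{A}\leq C\|A\|_{L^2(\Sigma\cap B_\rho(x))}
\]
whenever the norm on the right is less than $\epsilon_*$. Take $x\in\Sigma$ and $\rho=\abs{x}/2$. By Theorem \ref{thm:main}, that norm tends to zero as $\abs{x}\to+\infty$.
\end{proof}

\begin{thebibliography}{MPR16}

\bibitem[Ber16]{Ber}
Y.~Bernard, \emph{Noether's theorem and the Willmore functional}, Adv. Calc. Var. \textbf{9} (2016), 217--234.

\bibitem[BJM07]{BJM}
G.~P. Bessa, L.~Jorge and J.~F. Montenegro, \emph{Complete submanifolds of $\R^n$ with finite topology}, Comm. Anal. Geom. \textbf{15} (2007); arXiv:math/0601582.

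\bibitem[Bry84]{Bry}
R.~L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem[KS01]{KS}
E.~Kuwert and R.~Sch\"atzle, \emph{The Willmore flow with small initial energy}, J. Differential Geom. \textbf{57} (2001), 409--441.

\bibitem[LR18]{LR}
P.~Laurain and T.~Rivi\`ere, \emph{Energy quantization of Willmore surfaces at the boundary of the moduli space}, Duke Math. J. \textbf{167} (2018); arXiv:1606.08004.

\bibitem[LY25]{LY25}
Y.~Li and H.~Yin, \emph{3-circle theorem for Willmore surface I}, J. Lond. Math. Soc. (2) \textbf{111} (2025), Paper No. e70165.

\bibitem[LY26]{LY26}
Y.~Li and H.~Yin, \emph{On the ends of Willmore surfaces with curvature decay}, arXiv:2606.01534.

\bibitem[LYZ24]{LYZ}
Y.~Li, H.~Yin and J.~Zhou, \emph{3-circle theorem for Willmore surfaces II -- degeneration of the complex structure}, arXiv:2411.06453.

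\bibitem[Mar19]{Marque}
N.~Marque, \emph{Conformal Gauss map geometry and application to Willmore surfaces in model spaces}, arXiv:1903.07475.

\bibitem[Mar23]{Martino}
D.~Martino, \emph{Energy quantization for Willmore surfaces with bounded index}, arXiv:2305.08668.

\bibitem[MPR16]{MPR}
W.~H. Meeks III, J.~P\'erez and A.~Ros, \emph{Local removable singularity theorems for minimal laminations}, J. Differential Geom. \textbf{103} (2016), 319--362.

\bibitem[Rip98]{Rip}
J.~Ripoll, \emph{Complete conical type end immersed manifolds in $\R^N$}, Pacific J. Math. \textbf{185} (1998), 183--200.

\bibitem[Riv08]{Riv}
T.~Rivi\`ere, \emph{Analysis aspects of Willmore surfaces}, Invent. Math. \textbf{174} (2008), 1--45.

\bibitem[SU81]{SU}
J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) \textbf{113} (1981), 1--24.

\end{thebibliography}

\end{document}
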